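\documentclass[aps,pra,twocolumn,amssymb,amsmath]{revtex4}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\rf#1{(\ref{#1})}
\def\rfs#1{Eq.~\rf{#1}}

\begin{document}

\title{A note on the ac Josephson frequency of an interacting Bose gas in a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a closed, biased double-well Bose gas follows the ac Josephson law, using the exact many-body dynamics at finite density and any temperature. We bound the deviation of the current from the Josephson sinusoid uniformly in the size of the wells, and express the leading large-bias correction to its frequency as an equilibrium average. For a thin junction between two condensates this correction is negative and survives the thermodynamic limit, contrary to the two-mode prediction of Radzihovsky and Gurarie. What does become exact in that limit, for an arbitrary barrier, is the Josephson relation for the relative phase of the bulk.
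\end{abstract}

\maketitle

Trapped atomic gases allow the Josephson effect\cite{Josephson} to be studied in a system isolated from any circuit. When a Bose-Einstein condensate (BEC) is divided between two wells whose energies differ by a sufficiently large amount $2h$, an alternating current flows between them\cite{Albiez,Levy}, resembling
\begin{equation}
I(t)=I_0\sin\omega_Jt,\qquad \omega_J=2h/\hbar .
\label{law}
\end{equation}

In a superconducting junction a voltage source enforces this frequency. A closed gas has no such source, and the accuracy of \rfs{law} is a dynamical question. Radzihovsky and Gurarie\cite{RG} addressed it in the two-mode mean-field model\cite{Smerzi}, where each well has a single orbital. Expanding in the coupling $\bar J$ between the orbitals, they found that the current oscillates at
\begin{equation}
\hbar\omega_{acJ}\approx2\sqrt{(h+\lambda m_0)^2+\bar J^2},
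\label{RGformula}
\end{equation}
with $\lambda$ the interaction energy and $m_0$ the mean population imbalance. Since $\bar J\propto1/L$ for wells of length $L$ and a fixed barrier, they concluded that the Josephson frequency is recovered exactly as $L\to\infty$.

The two-mode equations have been solved exactly\cite{Raghavan}, and quantum and thermal corrections to them have been computed\cite{Hideg,Bardin}. A large well, however, has many modes below $\omega_J$. Meier and Zwerger\cite{MZ} included these in Bogoliubov theory at zero temperature, to second order in the tunneling. The resonances and damping that they cause have been studied with Gross-Pitaevskii\cite{Bidasyuk} and Luttinger-liquid\cite{Polo} methods. These treatments approximate the reservoirs and give no error bound that is uniform in $L$. Two questions thus remain: (i) What controls the accuracy of \rfs{law} in the interacting many-body system, and what replaces \rfs{RGformula} there? (ii) Does the thermodynamic limit really restore the universal frequency?

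To answer them we keep all modes. An atom has a position $\br$ in a three-dimensional box of volume $V$, with periodic or hard-wall boundary conditions, and a pseudospin $\sigma^z=\pm1$ labeling the left and right wells. We set $\hbar=2m_a=k_B=1$, with $m_a$ the atomic mass, and take
\begin{align}
H&=H_0+h\sum_i\sigma_i^z,\qquad H_0=K-X,\label{ham}\\
K&=\sum_i\left[\bp_i^2+U(\br_i)-\mu\right]
+\sum_{i<j}v_{ij}\frac{1+\sigma_i^z\sigma_j^z}{2},\nonumber\\
X&=\sum_iJ_i\sigma_i^x,\qquad Y=\sum_iJ_i\sigma_i^y,\nonumber
\end{align}
where $v_{ij}=v(\br_i-\br_j)$ and $J_i=J(\br_i)$. The current from left to right is $I=\av{Y}$. The trap $U\ge0$ is smooth. The interaction $v\ge0$ is smooth and even, has $v(0)>0$, and may have any strength. It vanishes for $|\br|\ge1$, which fixes the unit of length. The box has integer sides, at least $10$, and is divided into unit cells $c$.

The tunneling amplitude is $J(\br)=J_0g(\br)$ with $0<J_0\le1$. The profile $0\le g\le1$ is smooth, vanishes near any hard wall, and is supported in a set of $A$ cells that we call the junction. For a planar junction $A$ is the area and $V=AL$. Projection onto uniform orbitals then gives the model of Ref.~\onlinecite{RG}, with $\bar J=V^{-1}\int J\propto1/L$.

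The gas starts in the Gibbs state $\rho_0$ of $H_0$ at temperature $T\ge0$, with averages $\av{\cdots}_0$, and the bias is switched on at $t=0$. The evolution conserves the atom number $N$, so $\mu$ enters only through the preparation. At $T=0$ we mean the limit of the Gibbs states. Below, $C$ and $\gamma$ denote positive constants that may change from line to line. They depend only on $v$, $\mu$, $T$ and bounds on finitely many derivatives of $g$ and $U$. They never depend on $A$, $V$, $h$ or $J_0$.

Our first result is that, with $I_0=\av{X}_0$,
\begin{equation}
|I(t)-I_0\sin\omega_Jt|\le CAJ_0^2t^2,\qquad 0\le t\le1/J_0 .
\label{current}
\end{equation}
Condensation makes $I_0$ large. For homogeneous wells (periodic box, $U=0$), let $n_0V$ be the mean occupation of the zero-momentum orbital in one isolated well. Then
\begin{equation}
I_0\ge\gamma n_0^3\int J(\br)\,d^3r-C .
\label{critical}
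\end{equation}
We call the wells condensed if $n_0$ stays bounded away from zero as they grow\cite{BECnote}. For a large planar junction between such wells $I_0$ is of order $AJ_0$, and \rfs{law} holds with relative error $O(J_0t^2)$. The small parameter is the local amplitude $J_0$, and not its volume average $\bar J$.

Our main result concerns the frequency. Suppose that $I_0/A$ is bounded below by a positive number, and fix an integer $n\ge1$ and $0<\epsilon<1$. At large bias the current has a zero $t_n$ within a quarter period of $n\pi/\omega_J$. For any such zero, the frequency $\omega_{acJ}=n\pi/t_n$ obeys
\begin{equation}
\omega_{acJ}=\omega_J-\frac{\Gamma}{\omega_J}+O(\omega_J^{\epsilon-2}),
\label{freq}
\end{equation}
where
\begin{align}
\Gamma=\frac{2}{I_0}\Big\langle&\sum_i\left(|\nabla J_i|^2-J_i^3\sigma_i^x\right)\nonumber\\
&+\sum_{i\ne j}v_{ij}\left(J_iJ_j\sigma_i^x\sigma_j^x-J_i^2\sigma_i^z\sigma_j^z\right)\Big\rangle_0 .
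\label{Gamma}
\end{align}
The required bias and the constant in the remainder depend on $n$, $\epsilon$ and the lower bound on $I_0/A$, but {\em not on the size of the system}. For a sufficiently thin planar junction of thickness $\ell$ between large, homogeneous, condensed wells we further prove
\begin{equation}
\Gamma\ge\gamma n_0^3J_0/\ell^2 .
\label{positive}
\end{equation}
At a fixed large bias, $\omega_{acJ}$ therefore stays a finite distance below $\omega_J$ as $L\to\infty$, even though $\bar J\to0$.

The physical reason is that atoms which tunnel during one period have no time to spread through the well. They change the density and the phase only near the junction, so the resulting back-action is independent of $L$. A single orbital per well forces them to spread instantly and dilutes the effect. The same picture suggests that the phase of the bulk does obey the Josephson relation as $L\to\infty$. We prove this in \rfs{bulk} below, for a true barrier and without a tunneling Hamiltonian.

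To derive these results we measure the distance of a state $\rho$ from equilibrium by its excess free energy,
\begin{equation}
W(\rho)=F(\rho)-F(\rho_0)\ge0,\quad F=\av{H_0}-TS,
\end{equation}
with $S$ the von Neumann entropy. For a set $B$ of $|B|$ cells we define the local energy
\begin{equation}
E_B=\sum_i\bp_i\cdot1_B(\br_i)\bp_i+\sum_{c\in B}n_c^2,
\end{equation}
where $n_c$ counts the atoms of both wells in cell $c$. All states below have finite energy, and commutators with $H_0$ are understood as quadratic forms.

We first show that every state satisfies
\begin{equation}
\av{E_B}_\rho\le C\left[|B|+W(\rho)\right],
\label{local}
\end{equation}
with $C$ depending only on $v$, $\mu$ and $T$. The tool is localization in Fock space\cite{HLS}, which is used in a similar way for local density bounds in Ref.~\onlinecite{OpenAI}. Put $\eta=\frac12[1-{\rm dist}(\br,B)]_+^2$ and $\xi=\sqrt{1-\eta^2}$. Send every atom through the beam splitter $\psi\mapsto\xi\psi\oplus\eta\psi$, and let $\rho_\xi$ and $\rho_\eta$ be the states of the two outputs. Subadditivity gives $S(\rho)\le S(\rho_\xi)+S(\rho_\eta)$. The term $U-\mu-J\sigma^x$ is shared exactly between the outputs. The kinetic energy $E_{\rm kin}$ grows by $|\nabla\xi|^2+|\nabla\eta|^2\le3\eta$ per atom.

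In passing from $\rho$ to $\rho_\xi$, a pair loses a fraction $1-\xi_i^2\xi_j^2\ge\eta_i\eta_j$ of its interaction energy. Divide each cell of each well into a fixed number of cubes within which $v\ge v(0)/2$. By the Schwarz inequality the total loss is at least $\sum_c(\gamma\tilde n_c^2-C\tilde n_c)$, where $\tilde n_c=\sum_{\br_i\in c}\eta(\br_i)$. Since $F(\rho_\xi)\ge F(\rho_0)$,
\begin{equation}
W(\rho)\ge E_{\rm kin}(\rho_\eta)-TS(\rho_\eta)+\sum_c\av{\gamma\tilde n_c^2-C\tilde n_c}_\rho .
\end{equation}
The state $\rho_\eta$ is confined to at most $27|B|$ cells, with Dirichlet conditions on their boundary. Comparison with an ideal Bose gas at chemical potential $-1$ in that region gives
\begin{equation}
\tfrac12E_{\rm kin}(\rho_\eta)+\av{N}_{\rho_\eta}-TS(\rho_\eta)\ge-C|B| .
\end{equation}
Using $\av{N}_{\rho_\eta}\le\sum_c\av{\tilde n_c}_\rho$ and completing the square, we get $W+C|B|\ge\frac12E_{\rm kin}(\rho_\eta)+\frac\gamma2\sum_c\av{\tilde n_c^2}_\rho$. As $\eta=\frac12$ on $B$, this proves \rfs{local}.

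Next we use passivity\cite{PW}, the fact that no unitary operation makes $W$ negative, to limit how fast observables can change. Let $Q$ be self-adjoint and number conserving, with $[Q,[H_0,Q]]\le b^2E_B$. We shall need only Lipschitz matrix-valued functions of the positions and generators of smooth flows, for which $e^{-i\theta Q}$ preserves the form domain. The function $y(\theta)=|B|+W(e^{-i\theta Q}\rho e^{i\theta Q})$ is at least $|B|$. The entropy does not depend on $\theta$, so \rfs{local} gives $y''\le k^2y$ with $k^2=Cb^2$. Hence, for all real $\theta$,
\begin{equation}
|B|\le y(\theta)\le y(0)\cosh k\theta+k^{-1}y'(0)\sinh k\theta .
\end{equation}
Minimizing the right side gives $y'(0)^2\le k^2[y(0)^2-|B|^2]$, that is,
\begin{equation}
|\av{i[H_0,Q]}_\rho|\le Cb\sqrt{W(|B|+W)} .
\label{speed}
\end{equation}

This applies in particular to $Q=\sum_if(\br_i)\sigma_i^\alpha$ with $|f|,|\nabla f|\le b$, if $B$ contains all points within distance $1$ of the support of $f$. The double commutator then consists of $2\sum_i|\nabla f(\br_i)|^2$, tunneling terms of norm at most $4b^2$ per atom in $B$, and terms of norm at most $Cb^2v_{ij}$ per pair in $B$. Each sum is bounded by $Cb^2E_B$.

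We now turn to the current. Let $B$ be the junction enlarged by five layers of cells, so that $A\le|B|\le CA$. In the frame rotating with the bias, where we write averages as $\av{\cdots}_t$, the Hamiltonian is $H_0+P(t)$ and
\begin{align}
P(t)&=(1-\cos\varphi)X+\sin\varphi\,Y,\qquad\varphi=\omega_Jt,\\
I(t)&=\sin\varphi\,\av{X}_t+\cos\varphi\,\av{Y}_t .\label{Irot}
\end{align}
Since $\dot W=\av{i[P,H_0]}_t$, \rfs{speed} gives $\dot W\le CJ_0\sqrt{W(|B|+W)}$. Starting from $W=0$, we obtain for $J_0t\le1$
\begin{equation}
W(t)\le|B|\sinh^2(CJ_0t)\le CAJ_0^2t^2,
\label{Wt}
\end{equation}
and so $\av{E_B}_t\le CA$.

Define $Z=\sum_iJ_i^2\sigma_i^z$, $X_3=\sum_iJ_i^3\sigma_i^x$ and $Y_3=\sum_iJ_i^3\sigma_i^y$. The exact equations of motion are
\begin{align}
\partial_t\av{X}_t&=\av{i[H_0,X]}_t+2\sin\varphi\,\av{Z}_t,\label{eomX}\\
\partial_t\av{Y}_t&=\av{i[H_0,Y]}_t-2(1-\cos\varphi)\av{Z}_t,\label{eomY}\\
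\partial_t\av{Z}_t&=\av{i[H_0,Z]}_t-2\sin\varphi\,\av{X_3}_t\nonumber\\
&\quad+2(1-\cos\varphi)\av{Y_3}_t .\label{eomZ}
\end{align}
The symmetry $\prod_i\sigma_i^x$, which exchanges the wells, makes $\av{Y}_0$, $\av{Y_3}_0$ and $\av{Z}_0$ vanish. By Eqs.~\rf{speed} and \rf{Wt}, the commutator terms are at most $CAJ_0^2t$ in the first two equations and $CAJ_0^3t$ in the third. The third equation gives $|\av{Z}_t|\le CAJ_0^3(t+t^2)\le CAJ_0^2t$. The first two then give
\begin{equation}
|\av{X}_t-I_0|+|\av{Y}_t|\le CAJ_0^2t^2,
\label{XY}
\end{equation}
which proves \rfs{current}. The argument did not use the linearity of $\varphi(t)$, so it also covers a time-dependent bias, with $\varphi=2\int h\,dt$.

To prove \rfs{critical} we adapt the variational argument of Kaplan, Horsch and von der Linden\cite{KHL} to positive temperature and a localized coupling. Phase locking in the ground state of uniformly coupled lattice condensates was established by Tasaki\cite{Tasaki}. Let $\rho_K$ be the Gibbs state of the uncoupled wells, $\Sigma=\sum_i\sigma_i^x$, and $\Theta=\pi\Sigma/4N$, with ratios by $N$ set to zero in the vacuum. Consider
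\begin{equation}
\rho_\pm=2\cos(\tfrac\pi4\mp\Theta)\,\rho_K\cos(\tfrac\pi4\mp\Theta).
\end{equation}
These states are normalized and translation invariant, and the symmetry $\prod_i\sigma_i^z$ of $K$ exchanges them. Their mean equals the mean of the two states $e^{\pm i\Theta}\rho_Ke^{\mp i\Theta}$. It follows that $S(\rho_+)\ge S(\rho_K)-\ln2$. It also follows that $\av{K}_{\rho_+}\le\av{K}_{\rho_K}+C$, because $[\Sigma,[K,\Sigma]]$ has norm at most $CN^2$.

Now $\rho_K$ minimizes $\av{K}-TS$, while $F(\rho_0)\le F(\rho_+)$. Together these give $I_0\ge\av{X}_{\rho_+}-C$. Translation invariance and $|2\Theta|\le\pi/2$ imply
\begin{equation}
\av{X}_{\rho_+}=\bar J\av{\Sigma\sin2\Theta}_{\rho_K}\ge\bar J\av{\Sigma^2/N}_{\rho_K}.
\end{equation}
Let $N_{0L}$ and $N_{0R}$ be the zero-momentum occupations of the wells. Number and momentum are conserved in each uncoupled well, so only diagonal terms of $\Sigma^2$ contribute. These are nonnegative and include $2N_{0L}N_{0R}$. The Schwarz inequality and the independence of the wells then yield
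\begin{equation}
\Big\langle\frac{\Sigma^2}{N}\Big\rangle_{\rho_K}\ge\frac{2(n_0V)^4}{\av{N_{0L}N_{0R}N}_{\rho_K}}\ge\frac{(n_0V)^3}{\av{N_L^2}_{\rho_K}},
\end{equation}
with $N_L$ the number of atoms in the left well. Equation \rf{local} for $J=0$ and the whole box gives $\av{N_L^2}_{\rho_K}\le CV^2$. This proves \rfs{critical}, with constants independent of the profile $g$.

The frequency shift requires the leading term of $\av{G}_t$, where
\begin{align}
G=i[H_0,Y]={}&\sum_i\{\bp_i,\nabla J_i\}\sigma_i^y\nonumber\\
&+\sum_{i\ne j}v_{ij}J_i\sigma_i^x\sigma_j^z+2Z,
\end{align}
and $\{\bp,{\bf a}\}=\bp\cdot{\bf a}+{\bf a}\cdot\bp$. We cannot apply \rfs{speed} to $G$ directly, since its double commutator contains higher powers of the density than $E_B$ does. We therefore show first that crowded cells can be discarded.

For each junction cell $c$ choose a smooth function $0\le\zeta_c\le1$ that equals $1$ within distance $3$ of $c$ and vanishes beyond distance $4$. Taking it to be a square ensures $|\nabla\zeta_c|^2\le C\zeta_c$. Let $m_c=\sum_i\zeta_c(\br_i)$, and let $e_c$ be the local energy of the cells that meet the support of $\zeta_c$. Fix a smooth function $\vartheta$ rising from $0$ on $[0,1]$ to $\pi/2$ on $[2,\infty)$, and for $M\ge1$ put
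\begin{equation}
\chi_c=\cos\vartheta(m_c/M),\qquad\bar\chi_c=\sin\vartheta(m_c/M).
\end{equation}
We claim that, for every state and every integer $j\ge0$,
\begin{equation}
\tau_M\equiv\sum_c\av{\bar\chi_ce_c\bar\chi_c}_\rho\le C_j\left(W+AM^{-j}\right).
\label{tail}
\end{equation}

To see this, measure the set $\Xi$ of crowded cells with the Kraus operators $R_\Xi=\prod_{c\in\Xi}\bar\chi_c\prod_{c\notin\Xi}\chi_c$. Let $w_\Xi$ be the probabilities of the outcomes and $\rho_\Xi$ the resulting states. Let $q$ be the mean number of cells with $m_c\ge M$, so that $\sum w_\Xi|\Xi|\le q$. On average the measurement changes only the kinetic energy, raising it by
\begin{equation}
\sum_{c,i}\av{|\nabla_i\vartheta(m_c/M)|^2}_\rho\le Cq .
\end{equation}
The map $\rho\mapsto\sum R_\Xi\rho R_\Xi$ is unital and cannot lower the entropy. The mean entropy of the $\rho_\Xi$ therefore falls short of $S(\rho)$ by at most the Shannon entropy of $w$. Comparison with the distribution proportional to $e^{-M|\Xi|}$ bounds the latter by $Mq+Ae^{-M}$.

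The factors in $R_\Xi$ belonging to cells other than $c$ can only raise the average of $e_c$. Thus $\tau_M\le\sum_\Xi w_\Xi\sum_{c\in\Xi}\av{e_c}_{\rho_\Xi}$. Applying \rfs{local} to each $\rho_\Xi$, on a neighborhood of $\Xi$, we find
\begin{equation}
\tau_M\le C\left(W+Mq+Ae^{-M}\right).
\end{equation}
The bound $q\le C(A+W)/M^2$, which follows from \rfs{local}, proves \rfs{tail} for $j=0$. For $M\ge2$ we also have $q\le C\tau_{M/2}/M^2$, and induction on $j$ completes the proof.

Now consider truncated operators $Q=\sum_c\chi_cQ_c\chi_c$ of two kinds. In the first kind $Q_c=\sum_i\{\bp_i,{\bf a}_c(\br_i)\}\sigma_i^\alpha$, with the same $\alpha$ for all $c$. In the second, $Q_c$ is a sum of position-dependent one- and two-body Hermitian spin matrices. In both, the coefficient functions and their derivatives are uniformly bounded, and they vanish unless the atoms involved lie within distance $2$ of $c$. Since $Q_c$ is at most of first order in the momenta, $Q_c=\chi_cQ_c\chi_c+\bar\chi_cQ_c\bar\chi_c$. Moreover $\pm Q_c\le Ce_c$, so
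\begin{equation}
\Big|\av{Q}_\rho-\sum_c\av{Q_c}_\rho\Big|\le C\tau_M .
\label{remove}
\end{equation}
Splitting $J$ with a smooth partition of unity gives $G=\sum_cG_c$. The truncation $G^M=\sum_c\chi_cG_c\chi_c$ is then a sum of one operator of each kind. Because $X$ and $Y$ commute with $\chi_c$, the operators $i[X,Q]$ and $i[Y,Q]$ are again such sums.

For either kind there is a numerical exponent $s>0$ with
\begin{equation}
[Q,[H_0,Q]]\le CM^{2s}E_B .
\label{double}
\end{equation}
To verify this, call an atom counted if it lies within distance $3$ of a cell with $m_c\le2M$. Any cell contains at most $CM$ counted atoms. The operator $\chi_cQ_c\chi_c$ contains the momenta and spins of counted atoms only, and depends on the other atoms only through $m_c$. Terms belonging to distant cells commute, so each $c$ is paired with a bounded number of cells in the double commutator.

A trap, tunneling or pair term of $H_0$ commutes with $\chi_cQ_c\chi_c$ unless all of its atoms are counted and near $c$. For each $c$, these terms thus give a number of contributions polynomial in $M$. Each is a differential operator of order at most two in counted coordinates, with smooth bounded coefficients. One integration by parts bounds it by the local energy near $c$.

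The kinetic energy of atom $k$ contributes, in a wave function $\Psi$,
\begin{equation}
2\|[\nabla_k,Q]\Psi\|^2-2\,{\rm Re}\,\av{\nabla_k\Psi|[[\nabla_k,Q],Q]\Psi} .
\end{equation}
Both commutators vanish unless $\br_k\in B$. Both are of order at most one in the counted coordinates near $\br_k$; for the first kind this holds because all spin matrices in $Q$ commute. Their squared norms on $\Psi$, summed over counted $k$, are therefore at most a power of $M$ times $C\av{E_B}$. The same is true of the sum over uncounted atoms, however many there are. Indeed, each such term carries a factor $\nabla\zeta_c(\br_k)$ from a cell with $m_c\le2M$, and $\sum_k|\nabla\zeta_c(\br_k)|^2\le Cm_c\le CM$. The Schwarz inequality now gives \rfs{double}.

For $t\le1$, Eqs.~\rf{speed}, \rf{Wt} and \rf{double} show that every truncated operator obeys
\begin{equation}
\partial_t\av{Q}_t=\av{i[P,Q]}_t+O(M^sAt).
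\label{slow}
\end{equation}
The first term on the right is $O(A)$ by Eqs.~\rf{local}, \rf{tail} and \rf{remove}. Hence $\av{Q}_t=\av{Q}_0+O(M^sAt)$. We use this for $i[X,G^M]$ and $i[Y,G^M]$, and then integrate \rfs{slow} for $G^M$. Exchange symmetry gives $\av{G^M}_0=\av{[X,G^M]}_0=0$, which leaves
\begin{equation}
\av{G^M}_t=\av{i[Y,G^M]}_0\frac{1-\cos\varphi}{\omega_J}+O(M^sAt^2).
\end{equation}

Take $t\le(n+1)\pi/\omega_J$ and $M=\omega_J^{\epsilon/s}$. Removing the cutoffs by Eqs.~\rf{remove} and \rf{tail}, with $j\ge2s/\epsilon$, we obtain
\begin{equation}
\av{G}_t=-\kappa\,\frac{1-\cos\varphi}{\omega_J}+O(A\omega_J^{\epsilon-2}),
\end{equation}
where $\kappa=\av{[Y,[H_0,Y]]}_0$. By Eqs.~\rf{speed} and \rf{Wt}, the averages of $X_3$ and $Y_3$ change only by $O(At)$, so \rfs{eomZ} gives
\begin{equation}
\av{Z}_t=-2\av{X_3}_0\frac{1-\cos\varphi}{\omega_J}+O(A\omega_J^{-2}).
\end{equation}
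Inserting both expressions into \rfs{eomY} yields
\begin{align}
\av{Y}_t={}&\frac{4\av{X_3}_0}{\omega_J^2}\int_0^\varphi(1-\cos\varphi')^2d\varphi'\nonumber\\
&-\frac{\kappa}{\omega_J^2}(\varphi-\sin\varphi)+O(A\omega_J^{\epsilon-3}).
\label{Yt}
\end{align}

By \rfs{current}, the current changes sign near $\varphi=n\pi$, and any zero there has $\delta\equiv\omega_Jt_n-n\pi=O(\omega_J^{-2})$. By \rfs{Irot}, it satisfies $\tan\delta=-\av{Y}_{t_n}/\av{X}_{t_n}$. The integral in \rfs{Yt} equals $3n\pi/2$ at $\varphi=n\pi$. Together with \rfs{XY} this gives
\begin{equation}
\delta=\frac{n\pi}{\omega_J^2}\,\frac{\kappa-6\av{X_3}_0}{I_0}+O(\omega_J^{\epsilon-3}).
\end{equation}
Finally, direct evaluation of the commutator gives
\begin{align}
[Y,[H_0,Y]]={}&2\sum_i|\nabla J_i|^2+4X_3\\
&+2\sum_{i\ne j}v_{ij}\left(J_iJ_j\sigma_i^x\sigma_j^x-J_i^2\sigma_i^z\sigma_j^z\right).\nonumber
\end{align}
Thus $\kappa-6\av{X_3}_0=I_0\Gamma$, and $\omega_{acJ}=\omega_J/(1+\delta/n\pi)$ is \rfs{freq}. That the response to a fast perturbation is fixed by equilibrium commutators is familiar from sum rules\cite{WO}. The estimates above are what allow the thermodynamic limit to be taken at fixed bias.

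Let us now check that $\Gamma$ does not vanish in that limit. Take homogeneous condensed wells and $J=J_0g_1(z/\ell)$, where $\ell\le1$ and $g_1$ is a smooth bump of height $1$ supported in $[0,1]$. We use only Eqs.~\rf{local} and \rf{critical}, whose constants do not depend on $\ell$. Let $\nu(z)$ be the equilibrium density, summed over the wells. The local kinetic energy bounds the integral of $|\nabla\sqrt\nu|^2$\cite{HO}, so \rfs{local} gives
\begin{equation}
\int_0^1\left[\nu+(\partial_z\sqrt\nu)^2\right]dz\le C .
\end{equation}
Hence $\sqrt\nu$ is bounded and varies by at most $C\sqrt\ell$ across the junction. Since $I_0\le A\int J\nu\,dz$, \rfs{critical} forces $\nu\ge\gamma n_0^3$ somewhere in the junction when $A$ is large. For small $\ell$ such a bound then holds throughout the junction.

Because $\int(\partial_zJ)^2dz\ge4J_0^2/\ell$, the gradient term of $I_0\Gamma$ is at least $\gamma n_0^3AJ_0^2/\ell$. The other terms are at most $CAJ_0^2$ in magnitude, and $I_0\le CA\ell J_0$. This proves \rfs{positive} for $\ell$ below a threshold set by $v$, $\mu$, $T$ and $n_0$. It also shows that \rfs{current} has the best possible order among bounds uniform in the bias. At $t=\pi/\omega_J$ and large $\omega_J$, its left side is asymptotic to $I_0\Gamma t^2/\pi$, which is of order $AJ_0^2t^2$.

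It is instructive to evaluate the exact coefficient \rf{Gamma} in the mean-field approximation, on which none of the proofs rely. For uniform density, pseudospins along $x$, and $J$ varying slowly over the range of $v$,
\begin{equation}
\Gamma\approx\frac{\int\left(2|\nabla J|^2+4\lambda J^2-2J^3\right)d^3r}{\int J\,d^3r},
\end{equation}
with $\lambda=n_0\int v$. A uniform coupling $J=\bar J$ gives $\omega_{acJ}\approx2h+(\bar J^2-2\lambda\bar J)/h$. This is the large-bias expansion of \rfs{RGformula}, since a sudden bias produces $m_0\approx-\bar J/h$. A junction of thickness $\ell$ with the same $\bar J$ has an interaction shift larger by a factor of order $L/\ell$. It also has a gradient shift with no two-mode counterpart. For illustration, $J_0=10^2\,{\rm s}^{-1}$, $\lambda=10^3\,{\rm s}^{-1}$ and $\omega_J=10^4\,{\rm s}^{-1}$ give a relative interaction shift of a few parts in $10^3$, however long the wells are.

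We finally identify what does become universal as $L\to\infty$. Consider a single species, with interaction $v$, in a box of cross section $A$ between hard walls at $z=\pm L$. Let $U\ge0$ be any bounded potential that is even in $z$, so that the barrier is arbitrary, and let $H_0$ now denote the Hamiltonian of this gas. The bias is $hD$, with $D=\sum_iu(z_i)$. Here $u$ is odd, $|u|\le1$, and $u=1$ for $z\ge1$. The mutual coherence of the two bulk regions is
\begin{equation}
\Phi(t)=\int f(z)\av{\psi^\dagger(x,y,z)\psi(x,y,-z)}\,d^3r,
\end{equation}
where $\psi$ is the field operator and averages are taken in the laboratory frame. The weight $f$ is $0$ for $z\le1$, is $1$ for $z\ge2$, and is linear in between. Starting from the Gibbs state, we claim that for $t\le L$
\begin{equation}
|\dot\Phi-i\omega_J\Phi|\le C_hV\sqrt{\frac{1+t}{L}},
\label{bulk}
\end{equation}
where $V=AL$ and $C_h$ depends only on $h$, $v$, $\mu$ and $T$.

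The proof of \rfs{local} applies unchanged to this gas. Fold the box at $z=0$ and let $\sigma^z$ record the side on which an atom lies. Then $\Phi=\frac12\av{\sum_if(|z_i|)(\sigma_i^x+i\sigma_i^y)}$. This operator commutes with $U$, and the bias rotates it at exactly $\omega_J$. Equation \rf{speed}, with $B$ the whole box, therefore gives
\begin{equation}
|\dot\Phi-i\omega_J\Phi|\le C\sqrt{W(V+W)} .
\label{joule}
\end{equation}
By energy conservation, $W=-h\av{D}$ is the work done by the bias.

To bound this work up to a time $t$, let $R$ be the smallest integer with $R\ge1+t$. Let $B$ be the slab $|z|\le1+R$, and let $N_B$ count the atoms in it. Write $D=D_R+D'$, where the odd profile of $D_R$ rises linearly from $0$ at $z=1$ to $1$ at $z=1+R$ and is constant on either side of this ramp. Then $|D'|\le N_B$. After the unitary $e^{-i\theta D_R}$, the excess free energy is a nonnegative quadratic polynomial in $\theta$ with leading coefficient at most $\av{N_B}/R^2$. Since $D_R$ commutes with the bias, the discriminant condition reads
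\begin{equation}
|\partial_t\av{D_R}|\le2\sqrt{W\av{N_B}}/R .
\end{equation}
Let $W_*$ and $N_*$ be the maxima of $W$ and $\av{N_B}$ on $[0,t]$. Integrating from $\av{D_R}_0=0$ gives $W_*\le|h|(N_*+2\sqrt{W_*N_*})$, and so $W_*\le C_hN_*$. On the other hand, \rfs{local} and the Schwarz inequality give $N_*^2\le C|B|(|B|+W_*)$. Together these imply $W_*\le C_h|B|\le C_hA(1+t)$, and \rfs{joule} becomes \rfs{bulk}. The same proof covers the model \rf{ham} with a planar junction, with $|z|$ the distance from the junction. For mutually coherent wells, where $|\Phi(0)|$ is of order $V$, it follows that $\Phi(t)=\Phi(0)e^{i\omega_Jt}[1+o(1)]$ for all $t\ll L^{1/3}$.

Thus a closed Bose gas realizes the two parts of the ac Josephson effect under different conditions. Large wells make the bulk phase wind at $\omega_J$, whatever the barrier. The current instead follows \rfs{law} when the local tunneling amplitude is small. At large bias its frequency carries the shift \rf{freq}, which for a thin junction cannot be removed by enlarging the wells. Our results for the current assume a local tunneling Hamiltonian and a bounded interaction, and \rfs{freq} describes any fixed number of oscillations after the bias is applied. Hard-core interactions and the frequency at asymptotically late times remain open.

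\begin{thebibliography}{99}
\bibitem{BECnote} Condensation of an isolated well is a hypothesis here, as in any theory of the bosonic Josephson effect. It is used only to keep $I_0/A$ and $\Gamma$ away from zero. A proof of condensation for the dilute, cold gas in the canonical ensemble has been announced in Ref.~\onlinecite{OpenAI}; we do not rely on it.
\end{thebibliography}

\end{document}
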